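\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\rH}{\overline{\mathrm{H}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Hodge decomposition of string topology]{An elementary proof of the Hodge decomposition of string topology}
\author{Claude}
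\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Ramadoss and Zhang proved that the string bracket of a rationally elliptic manifold is homogeneous for the Hodge decomposition, as a consequence of a theorem on derived Poisson brackets. Their argument uses the Duflo--Kontsevich isomorphism for DG manifolds, and hence Kontsevich's formality theorem. We give a short direct proof of both theorems under the original hypotheses. It rests on the observation that the commutator ideal of the free algebra $k\langle x,y\rangle$ is spanned by the images of tangential derivations.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented manifold that is simply connected, and write $\LL X$ for its space of free loops. The reduced rational equivariant homology $\rH^{S^1}_*(\LL X)$ has two structures of geometric origin. One is the string bracket $\{-,-\}$ of Chas and Sullivan \cite{CS}. The other is the \emph{Hodge decomposition}
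\[
\rH^{S^1}_*(\LL X)=\bigoplus_{p\ge0}\rH^{S^1,(p)}_*(\LL X)
\]
into eigenspaces of the power operations defined by the self-coverings of the circle \cite{BFG}. We index the summands as in \cite[Theorem 1.2]{BRZ17}. The purpose of this paper is to give an elementary proof of the following result of Berest, Ramadoss and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{BRZ21}}]\label{top}
If $\bigoplus_{i\ge2}\pi_i(X)\otimes\Q$ is finite-dimensional, then for all $p,q\ge0$ with $p+q\ge1$,
\[
\{\rH^{S^1,(p)}_*(\LL X),\,\rH^{S^1,(q)}_*(\LL X)\}\subseteq\rH^{S^1,(p+q-1)}_*(\LL X).
\]
\end{theorem}

This inclusion was conjectured in \cite{BRZ17} with no condition on homotopy groups. In that generality, compatibility with the Hodge \emph{filtration} was proved in \cite{FT} for the loop product and in \cite{BRZ17} for the string bracket. Naito \cite{N} showed that the loop product with certain classes of Hodge degree one is homogeneous.

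Theorem \ref{top} has an algebraic counterpart. For a DG Lie algebra $\mfa$ over a field $k$ of characteristic zero, the reduced cyclic homology $\rHC_*(\U\mfa)$ of the enveloping algebra is the direct sum of Lie--Hodge components $\HC^{(p)}_*(\mfa)$, $p\ge1$ \cite{BFPRW}. We set $\HC^{(p)}_*(\mfa)=0$ for $p\le0$. A cyclic pairing on a coalgebra Koszul dual to $\mfa$ gives $\rHC_*(\U\mfa)$ a Lie bracket, called the derived Poisson bracket \cite{BCER}. The definitions are recalled below.

\begin{theorem}[{\cite[Theorem 1.2]{BRZ21}}]\label{alg}
Let $\mfa$ be a non-negatively graded DG Lie algebra whose minimal $L_\infty$-model $\Hm_*(\mfa)$ is finite-dimensional and nilpotent. Let $C$ be a finite-dimensional cocommutative DG coalgebra Koszul dual to $\mfa$. For every nondegenerate cyclic pairing on $C$, the derived Poisson bracket satisfies
\[
\{\HC^{(p)}_*(\mfa),\,\HC^{(q)}_*(\mfa)\}\subseteq\HC^{(p+q-2)}_*(\mfa),\qquad p,q\ge0.
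\]
\end{theorem}

Both brackets can be written in terms of the cup product on $\Hm^*(\mfa;\U\mfa)$, so the problem is to show that this product is homogeneous. In \cite{BRZ21} this is done by passing, through twisted $L_\infty$-morphisms and several Hochschild complexes, to polydifferential operators on the DG manifold $\Hm_*(\mfa)[1]$. There the Todd class is shown to be trivial, and the Duflo--Kontsevich theorem for DG manifolds is applied. That theorem depends on Kontsevich formality \cite{K}; see \cite{Sh,LSX18} and the recent account \cite{LSX26}. We know of no other proof of Theorems \ref{top} and \ref{alg} in the literature.

Our argument uses none of these tools. We replace $\mfa$ by a finite-dimensional nilpotent DG Lie algebra $\mfn$. The difference between the products of $\U\mfn$ and $\Sym(\mfn)$ is described by elements of the commutator ideal of $k\langle x,y\rangle$. Integration by parts shows that this ideal is spanned by images of derivations of the form $x\mapsto[a,x]$ or $y\mapsto[a,y]$ (Lemma \ref{span}). Because $\mfn$ is nilpotent, the operators representing these derivations factor through the action of $\mfn$ on one of the two factors of the product, and so they kill products of cohomology classes (Proposition \ref{kill}).

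The idea of comparing the two products by adjoint vector fields is due to Kashiwara and Vergne \cite{KV}. Alekseev and Meinrenken \cite{AM} carried it over to the cohomology of ordinary Lie algebras, by turning a solution of the Kashiwara--Vergne equations into a chain homotopy. Proposition \ref{kill} adapts their mechanism to nilpotent DG Lie algebras. Lemma \ref{span} takes the place of the Campbell--Hausdorff series and the Kashiwara--Vergne equations. The reduction of the brackets to the cup product follows \cite{CEEY,BRZ21}. The results that we quote are the Poincar\'e--Birkhoff--Witt (PBW) theorem, standard bar--cobar duality, and the usual models of cyclic homology and of the free loop space. None of them involves nilpotence or ellipticity.

Section \ref{sec:hodge} recalls the Hodge decompositions, and Section \ref{sec:pair} expresses the derived Poisson bracket through the cup product. The main argument is in Section \ref{sec:tang}, and the two theorems are deduced in Sections \ref{sec:main} and \ref{sec:string}.

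\section{Hodge decompositions}\label{sec:hodge}

We use the Koszul sign rule throughout, and write $\mu$ for products and $\Delta$ for coproducts. A \emph{morphism} of DG modules has degree zero and commutes with both the differential and the action.

\subsection{Lie algebra cohomology}\label{sec:coh}
Let $N$ be a DG module over a DG Lie algebra $\mfa$. A homogeneous class in $\Hm^*(\mfa;N)=\mathrm{Ext}^*_{\U\mfa}(k,N)$ is a morphism $k[j]\to N$ in the derived category of $\mfa$-modules. There is a pairing
\begin{equation}\label{cross}
\Hm^*(\mfa;N)\otimes\Hm^*(\mfa;N')\to\Hm^*(\mfa;N\otimes N'),\qquad u\otimes v\mapsto u\times v,
\end{equation}
natural in $N$ and $N'$. We always give $\Sym(\mfa)$ and $\U\mfa$ the adjoint action. With these coefficients, the cup product is $u\cup v=\mu_*(u\times v)$.

By the PBW theorem, the symmetrization map
\[
\sigma:\Sym(\mfa)\to\U\mfa,\qquad
\xi_1\cdots\xi_p\mapsto\frac1{p!}\sum_{\tau\in\mathbb S_p}\pm\,\xi_{\tau(1)}\cdots\xi_{\tau(p)},
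\]
is an isomorphism of DG $\mfa$-modules. The $p$-th Hodge component of $\Hm^*(\mfa;\U\mfa)$ is
\[
\HH^{(p),*}(\mfa):=\sigma_*\Hm^*(\mfa;\Sym^p(\mfa)).
\]
A quasi-isomorphism $\mfa\to\mfb$ induces isomorphisms
\[
\Hm^*(\mfa;\U\mfa)\longrightarrow\Hm^*(\mfa;\U\mfb)\longleftarrow\Hm^*(\mfb;\U\mfb),
\]
and likewise with $\Sym^p$ in place of $\U$. They commute with $\sigma_*$ and with cup products.

\subsection{Koszul dual complexes}\label{sec:koszul}
Let $C=k\oplus\bar C$ be a finite-dimensional conilpotent cocommutative DG coalgebra, and let $E=C^*$ be the dual algebra. The Lie cobar construction $L=\boldsymbol\Omega(C)$ is free as a graded Lie algebra on $V=s^{-1}\bar C$. One says that $C$ is \emph{Koszul dual} to $\mfa$ if there is a quasi-isomorphism $L\to\mfa$. Put
\[
R=\U L=T(V),\qquad R^{(p)}=\sigma(\Sym^p(L)).
\]

The universal twisting cochain $C\to L$ is a Maurer--Cartan element $\iota\in L\otimes E$. For a DG $L$-module $N$ and a DG $E$-module $P$, let $N\otimes_\iota P$ be the tensor product with the action of $\iota$ added to its differential. Since $C$ is weakly equivalent to the Chevalley--Eilenberg coalgebra of $L$, the complex $N\otimes_\iota E$ computes $\Hm^*(L;N)$, and the product of $E$ induces \eqref{cross}. Thus the DG algebra $R\otimes_\iota E$ computes the algebra $\Hm^*(\mfa;\U\mfa)$, and its summand $R^{(p)}\otimes_\iota E$ computes $\HH^{(p),*}(\mfa)$. The complex $R\otimes_\iota C$ computes the Hochschild homology of $\U\mfa$.

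Let $\natural:R\to R_\natural=R/(k+[R,R])$ be the projection. As $[R,R]=[L,R]$, the complex $R_\natural$ is the direct sum of the subcomplexes $R^{(p)}_\natural=\natural(R^{(p)})$, and $R^{(0)}_\natural=0$. We have
\[
\rHC_*(\U\mfa)=\Hm_*(R_\natural),\qquad \HC^{(p)}_*(\mfa)=\Hm_*(R^{(p)}_\natural),
\]
the first by a theorem of Feigin and Tsygan and the second by definition. Connes' operator is induced by the \emph{cyclic derivative}, the chain map of degree one
\[
\partial:R_\natural\to R\otimes_\iota C,\qquad
\partial(v_1\cdots v_m)=\sum_i\pm\,v_{i+1}\cdots v_mv_1\cdots v_{i-1}\otimes sv_i
\]
with $v_i\in V$. See \cite[Sections 1 and 2]{BRZ17} for these facts. The next lemma is also found there; we include a proof.

\begin{lemma}\label{lower}
For $p\ge1$ we have $\partial R^{(p)}_\natural\subseteq R^{(p-1)}\otimes C$.
\end{lemma}

\begin{proof}
Let $\dd:R\to\Omega^1R=R\otimes V\otimes R$ be the universal derivation. Identify $R\otimes\bar C$, up to shift, with $\Omega^1R/[R,\Omega^1R]=R\,\dd V$. Then $\partial$ is induced by $\dd$. For $l_i,l,l'\in L$ and $r\in R$, the Leibniz rule gives, in this quotient,
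\[
\dd\sigma(l_1\cdots l_p)=\sum_i\pm\,\sigma(l_1\cdots l_{i-1}l_{i+1}\cdots l_p)\,\dd l_i,
\qquad
r\,\dd[l,l']=[r,l]\,\dd l'\pm[r,l']\,\dd l.
\]
By the first identity, $\dd R^{(p)}\subseteq R^{(p-1)}\dd L$. Since $R^{(p-1)}$ is an $L$-submodule, the second identity and induction on bracket length give $R^{(p-1)}\dd L=R^{(p-1)}\dd V$.
\end{proof}

\section{Cyclic pairings and Poisson brackets}\label{sec:pair}

We keep the notation of Section \ref{sec:koszul}. As in \cite[Section 3.3]{BRZ21}, a \emph{nondegenerate cyclic pairing} on $C$ is the pairing dual to a nondegenerate homogeneous symmetric form on $E$ that is compatible with the differential and satisfies $\langle ee',e''\rangle=\langle e,e'e''\rangle$. Such a form equals $t\circ\mu$ for the chain map $t=\langle1,-\rangle:E\to k$. The map $\phi:E\to C$, $e\mapsto\langle e,-\rangle$, is an isomorphism of DG $E$-modules up to shift, and the pairing on $C$ is determined by
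\begin{equation}\label{frob}
\langle-,-\rangle\circ(\phi\otimes\phi)=t\circ\mu.
\end{equation}

The derived Poisson bracket \cite{BCER} is induced by the necklace bracket on $R_\natural$. This pairs a letter of one cyclic word with a letter of the other and joins what remains:
\begin{equation}\label{neck}
\{\alpha,\beta\}=\sum\pm\,\langle c,c'\rangle\,\natural(rr'),
\qquad\text{where }\ \partial\alpha=\sum r\otimes c,\quad\partial\beta=\sum r'\otimes c'.
\end{equation}

\begin{proposition}[cf.\ \cite{CEEY,BRZ21}]\label{reduce}
Suppose that
\begin{equation}\label{cup}
\HH^{(p),*}(\mfa)\cup\HH^{(q),*}(\mfa)\subseteq\HH^{(p+q),*}(\mfa)\qquad\text{for all }p,q\ge0.
\end{equation}
Then $\{\HC^{(p)}_*(\mfa),\HC^{(q)}_*(\mfa)\}\subseteq\HC^{(p+q-2)}_*(\mfa)$ for all $p,q\ge0$.
\end{proposition}

\begin{proof}
We may assume that $p,q\ge1$. Consider
\[
B=(1\otimes\phi^{-1})\,\partial:R_\natural\to R\otimes_\iota E,
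\qquad
I=\natural\otimes t:R\otimes_\iota E\to R_\natural.
\]
These are chain maps, because $\phi$ is $E$-linear and $\natural$ kills $[L,R]$. By \eqref{frob} and \eqref{neck},
\[
\{\alpha,\beta\}=\pm\, I(B\alpha\cdot B\beta).
\]
The map $B$ lowers the Hodge degree by one (Lemma \ref{lower}), and $I$ preserves it. Now pass to homology and apply \eqref{cup}.
\end{proof}

\section{Hodge decomposition of products and brackets}

\subsection{Tangential derivations}\label{sec:tang}
Let $\mff$ be the free Lie algebra on two generators $x,y$ of degree zero, so that $\U\mff=k\langle x,y\rangle$. For $a\in\mff$, define derivations of $\mff$, and hence of $\Sym(\mff)$ and $k\langle x,y\rangle$, by
\[
D^x_a:\ x\mapsto[a,x],\quad y\mapsto0;\qquad\qquad D^y_a:\ x\mapsto0,\quad y\mapsto[a,y].
\]
They span the \emph{tangential derivations} of \cite{AT}.

\begin{lemma}\label{span}
The kernel of $k\langle x,y\rangle\to k[x,y]$ is the sum of the images of the derivations $D^x_a$ and $D^y_a$, $a\in\mff$.
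\end{lemma}

\begin{proof}
The images clearly lie in the kernel. For the converse we may work in the commutative algebra $\Sym(\mff)$, since $\sigma$ commutes with derivations of $\mff$ and with the projections to $k[x,y]$. There the kernel is spanned by the products $x^py^qz_1\cdots z_m$ with $m\ge1$ and $z_j\in[\mff,\mff]$. We use induction on $m$. As $[\mff,\mff]=[\mff,x]+[\mff,y]$, we may assume by symmetry that $z_1=[a,x]$. Then
\[
(p+1)\,x^py^qz_1\cdots z_m=D^x_a(x^{p+1}y^qz_2\cdots z_m)-x^{p+1}y^q\,D^x_a(z_2\cdots z_m).
\]
The last term is zero if $m=1$. Otherwise it is a sum of products of the same form with $m-1$ factors from $[\mff,\mff]$.
\end{proof}

For the rest of this subsection, $\mfn$ is a finite-dimensional nilpotent DG Lie algebra, with lower central series $\mfn=\mfn^1\supseteq\mfn^2\supseteq\cdots$. Choose a homogeneous basis $\{e_i\}$ of $\mfn$ that contains a basis of every $\mfn^r$, and let $\{e^i\}$ be the dual basis.

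The next lemma is a form of the classical fact that a Lie algebra acts trivially on its cohomology. The proof by naturality is familiar from the Atiyah class (cf.\ \cite{RW}).

\begin{lemma}\label{delta}
For every DG $\mfn$-module $N$, the map
\[
\delta_N:N\to\mfn^*\otimes N,\qquad n\mapsto\sum_i(-1)^{|e_i|}\,e^i\otimes e_i\cdot n,
\]
is a morphism of DG modules, and it induces zero on $\Hm^*(\mfn;N)$.
\end{lemma}

\begin{proof}
The element $\sum_i(-1)^{|e_i|}e^i\otimes e_i$ of $\mfn^*\otimes\mfn\cong\mathrm{End}(\mfn)$ corresponds to the identity, so it is an invariant cycle. The map $\delta_N$ tensors with this element and then applies the action $\mfn\otimes N\to N$, which is a morphism. Thus $\delta$ is a natural transformation from the identity to the exact functor $\mfn^*\otimes-$, and it descends to the derived category. For a morphism $u:k[j]\to N$ in that category we get $\delta_N\circ u=(1\otimes u)\circ\delta_{k[j]}=0$, because $\mfn$ acts trivially on $k[j]$.
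\end{proof}

Let $S=\Sym(\mfn)$, with the coproduct for which $\mfn$ is primitive, and let $\varepsilon:S\to k$ and $\pi:S\to\mfn$ be the projections. Put $M=S\otimes S$. This is a cocommutative coalgebra, on which $\mfn$ acts diagonally. The linear maps $M\to\U\mfn$ of degree zero form an algebra under the convolution $g*h=\mu(g\otimes h)\Delta$. Let $f\mapsto\hat f$ be the homomorphism from $k\langle x,y\rangle$ to this algebra given by
\[
\hat x=\pi\otimes\varepsilon,\qquad\hat y=\varepsilon\otimes\pi.
\]
Every $\hat f:M\to\U\mfn$ is a morphism of DG $\mfn$-modules and is natural in $\mfn$, since this holds for $\hat1,\hat x,\hat y,\mu$ and $\Delta$. By cocommutativity,
\begin{equation}\label{conv}
\widehat{[f,g]}=[-,-]\circ(\hat f\otimes\hat g)\circ\Delta.
\end{equation}
In particular, $\hat a$ takes values in $\mfn$ when $a\in\mff$.

\begin{proposition}\label{kill}
If $f\in k\langle x,y\rangle$ maps to zero in $k[x,y]$, then $\hat f_*(u\times v)=0$ for all $u,v\in\Hm^*(\mfn;S)$.
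\end{proposition}

\begin{proof}
By Lemma \ref{span} and the symmetry between the two factors of $M$, we may assume that $f=D^x_ag$ with $a\in\mff$ and $g\in k\langle x,y\rangle$. Let $a^i=e^i\circ\hat a:M\to k$, and define linear operators on $M$ by
\[
\rho_i=\ad(e_i)\otimes1_S,\qquad c_i=(a^i\otimes1_M)\Delta,\qquad\theta=\sum_i\rho_i\,c_i.
\]
Here $\rho_i$ is a coderivation of degree $|e_i|$, and $c_i$ has degree $-|e_i|$.

\smallskip
\emph{Step 1: $\hat f=\hat g\circ\theta$.} Coassociativity and cocommutativity give $\Delta c_i=(c_i\otimes1)\Delta=(1\otimes c_i)\Delta$. Hence each $\rho_ic_i$ is a coderivation of degree zero, and $h\mapsto h\circ\theta$ is a derivation of the convolution algebra. It therefore suffices to check the identity $\widehat{D^x_ag}=\hat g\circ\theta$ for $g=x$ and $g=y$. From $\hat x\rho_i=\ad(e_i)\hat x$ and \eqref{conv} we get $\hat x\theta=\widehat{[a,x]}$. From $\hat y\rho_i=0$ we get $\hat y\theta=0$.

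\smallskip
\emph{Step 2: $c_i\rho_i=(-1)^{|e_i|}\rho_ic_i$ for every $i$.} This is where nilpotence is used. Choose $r$ with $e_i\in\mfn^r\setminus\mfn^{r+1}$, and put $\bar\mfn=\mfn/\mfn^{r+1}$. By the choice of basis, $e^i$ factors through $\bar\mfn$. By naturality of $\hat a$, the functional $a^i$ then factors through $\Sym(\bar\mfn)\otimes\Sym(\bar\mfn)$. The image of $e_i$ in $\bar\mfn$ is central, so $a^i\rho_i=0$. Therefore
\[
c_i\rho_i=(a^i\otimes1)(\rho_i\otimes1+1\otimes\rho_i)\Delta=(a^i\otimes\rho_i)\Delta=(-1)^{|e_i|}\rho_ic_i.
\]

\smallskip
\emph{Step 3: $\theta$ kills $u\times v$.} The composite
\[
\gamma:\ \mfn^*\otimes M\xrightarrow{\ 1\otimes(\hat a\otimes1)\Delta\ }\mfn^*\otimes\mfn\otimes M\xrightarrow{\ \mathrm{ev}\otimes1\ }M
\]
is a morphism of DG $\mfn$-modules, and $\gamma(e^i\otimes m)=c_i(m)$. By Step 2,
\[
\theta=\sum_i(-1)^{|e_i|}c_i\rho_i=\gamma\circ(\delta_S\otimes1_S).
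\]
Using Step 1, the naturality of \eqref{cross} and Lemma \ref{delta}, we conclude that
\[
\hat f_*(u\times v)=\hat g_*\gamma_*\big((\delta_S)_*(u)\times v\big)=0.\qedhere
\]
\end{proof}

\subsection{The main theorem}\label{sec:main}
A minimal $L_\infty$-algebra is \emph{nilpotent} if, for some $\nu$, all composites of its operations with at least $\nu$ inputs vanish.

We recall the standard rectification of an $L_\infty$-algebra $\mfg$ (see \cite[Section 11.4]{LV}). Let $\mathcal R(\mfg)$ be the Lie cobar construction of the Chevalley--Eilenberg coalgebra of $\mfg$. As a graded Lie algebra, it is free on $s^{-1}\Sym^{\ge1}(s\mfg)$. The inclusion $\mfg\to\mathcal R(\mfg)$ is a quasi-isomorphism of complexes. An $L_\infty$-morphism from $\mfg$ to a DG Lie algebra $\mfa$ determines a DG Lie algebra map $\mathcal R(\mfg)\to\mfa$ that extends its linear term.

\begin{lemma}\label{strict}
If the minimal $L_\infty$-model $\mfg$ of $\mfa$ is finite-dimensional and nilpotent, then there are quasi-isomorphisms of DG Lie algebras $\mfa\leftarrow\mathcal R(\mfg)\to\mfn$ with $\mfn$ finite-dimensional and nilpotent.
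\end{lemma}

\begin{proof}
The first arrow comes from an $L_\infty$-quasi-isomorphism $\mfg\to\mfa$. Put $F^1\mfg=\mfg$, and for $r\ge2$ let $F^r\mfg$ be spanned by the values of composites with at least $r$ inputs. The operations of $\mfg$ respect this filtration, and $F^\nu\mfg=0$. By adding the filtration degrees of the letters, we obtain a filtration of $\mathcal R(\mfg)$ by subcomplexes $F^r$ such that
\[
F^1=\mathcal R(\mfg),\qquad[F^r,F^{r'}]\subseteq F^{r+r'},\qquad\gr\,\mathcal R(\mfg)=\mathcal R(\gr\,\mfg).
\]
The DG Lie algebra $\mfn=\mathcal R(\mfg)/F^\nu$ is nilpotent. It is finite-dimensional, being spanned by expressions in fewer than $\nu$ letters from $\mfg$.

The map $\mfg\to\mfn$ is a map of finitely filtered complexes. Its associated graded map is the summand of weight less than $\nu$ of the quasi-isomorphism $\gr\,\mfg\to\mathcal R(\gr\,\mfg)$. Hence $\mfg\to\mfn$ is a quasi-isomorphism. Since $\mfg\to\mathcal R(\mfg)$ is one as well, so is $\mathcal R(\mfg)\to\mfn$.
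\end{proof}

We can now prove the nilpotent case of the Duflo--Kontsevich isomorphism. For invariants of an ordinary nilpotent Lie algebra, the statement goes back to Dixmier \cite{D}.

\begin{theorem}\label{mult}
Let $\mfa$ be a DG Lie algebra whose minimal $L_\infty$-model is finite-dimensional and nilpotent. For $u\in\Hm^*(\mfa;\Sym^p(\mfa))$ and $v\in\Hm^*(\mfa;\Sym^q(\mfa))$,
\[
\sigma_*(u)\cup\sigma_*(v)=\sigma_*(u\cup v).
\]
In particular, \eqref{cup} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{strict} and Section \ref{sec:coh}, we may assume that $\mfa=\mfn$ is finite-dimensional and nilpotent. Let $W$ be the set of the $\binom{p+q}{p}$ words with $p$ letters $x$ and $q$ letters $y$, and put
\[
f=\frac{x^py^q}{p!\,q!}-\frac1{(p+q)!}\sum_{w\in W}w.
\]
For $w\in W$, the element $\hat w(\xi_1\cdots\xi_p\otimes\eta_1\cdots\eta_q)$ is a sum of $p!\,q!$ products in $\U\mfn$, with Koszul signs. They are obtained from $w$ by substituting the $\xi_i$ for the letters $x$ and the $\eta_j$ for the letters $y$ in all possible orders. Hence
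\[
\hat f=\mu\circ(\sigma\otimes\sigma)-\sigma\circ\mu\qquad\text{on }\ \Sym^p(\mfn)\otimes\Sym^q(\mfn).
\]
Since $f$ maps to zero in $k[x,y]$, Proposition \ref{kill} gives $\hat f_*(u\times v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Combine Theorem \ref{mult} with Proposition \ref{reduce}.
\end{proof}

\subsection{Application to string topology}\label{sec:string}
Let $k=\Q$, and let $X$ be as in the Introduction. Write $\bullet$ for the loop product on $\Hm_*(\LL X)$. Let $\Hm^{(p)}_*(\LL X)$ be the subspace on which the $n$-th power map of $\LL X$ acts as $n^p$ for every $n$. The circle bundle $\mathrm{pr}:\LL X\times ES^1\to\LL X\times_{S^1}ES^1$ gives a projection $\mathrm{pr}_*:\Hm_*(\LL X)\to\rH^{S^1}_*(\LL X)$ and a transfer $\mathrm{pr}^!:\rH^{S^1}_*(\LL X)\to\Hm_{*+1}(\LL X)$. The string bracket is defined in \cite{CS} by
\begin{equation}\label{string}
\{\alpha,\beta\}=\pm\,\mathrm{pr}_*(\mathrm{pr}^!\alpha\bullet\mathrm{pr}^!\beta).
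\end{equation}

By \cite[Theorem 1.1]{LS}, $X$ has a finite-dimensional commutative cochain model $E$, with $E^0=\Q$ and $E^1=0$, that satisfies Poincar\'e duality. Apply Section \ref{sec:koszul} to $C=E^*$, and let $\phi:E\to C$ be the duality isomorphism. Then $L$ is a Quillen model of $X$, so $\Hm_i(L)\cong\pi_{i+1}(X)\otimes\Q$ \cite{Q}. The algebra $R$ is the graded dual of the bar construction of $E$, which has finite type. Thus $R\otimes_\iota C$ is dual to the normalized Hochschild chain complex of $E$, and $R\otimes_\iota E$ is the normalized Hochschild cochain algebra of $E$. The standard isomorphism $\Hm^*(\LL X)\cong\HH_*(E)$, followed by $1\otimes\phi^{-1}$, gives
\begin{equation}\label{model}
\Hm_*(\LL X)\cong\Hm_*(R\otimes_\iota C)\cong\Hm^{\dim X-*}(L;\U L).
\end{equation}
We use three known facts. They hold without any assumption on the higher homotopy groups of $X$.
\begin{enumerate}
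\item[(a)] Under \eqref{model}, the loop product corresponds to the cup product \cite[Proposition 1]{FT}.
\item[(b)] Under \eqref{model}, $\Hm^{(p)}_*(\LL X)$ corresponds to $\Hm_*(R^{(p)}\otimes_\iota C)$, and hence to $\HH^{(p),*}(L)$; see \cite{BFG} and \cite[Theorem 1.2]{BRZ17}.
\item[(c)] The transfer maps $\rH^{S^1,(p)}_*(\LL X)$ to $\Hm^{(p)}_*(\LL X)$, and for $p\ge1$ the projection maps $\Hm^{(p)}_*(\LL X)$ to $\rH^{S^1,(p-1)}_*(\LL X)$. Indeed, these are the maps $B$ and $I$ in the Connes sequence of $\U L$ \cite{G,J}. They lower the Lie--Hodge degree by one and preserve it, respectively, and $\rH^{S^1,(p)}_*(\LL X)\cong\HC^{(p+1)}_*(L)$ \cite[Theorems 1.1 and 1.2]{BRZ17}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{top}]
By hypothesis, $\Hm_*(L)$ is finite-dimensional, and it lies in positive degrees. The $j$-ary operation of its minimal $L_\infty$-structure has degree $j-2\ge0$, so a composite with $r$ inputs takes values in degrees at least $r$. Hence $\Hm_*(L)$ is nilpotent. Theorem \ref{mult}, together with (a) and (b), gives
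\[
\Hm^{(p)}_*(\LL X)\bullet\Hm^{(q)}_*(\LL X)\subseteq\Hm^{(p+q)}_*(\LL X).
\]
The theorem follows from this inclusion, \eqref{string} and (c).
\end{proof}

\end{document}
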